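\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
{\large {\bf Two-meson continuum and positivity in the QCD sum rules for the scalar hidden-charm tetraquark states}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we add the $\eta_c\pi$ ($\eta_cK$) continuum to the QCD sum rules for the scalar $cu\bar c\bar d$ ($cu\bar c\bar s$) diquark-antidiquark currents. In the chiral limit, the vector-diquark and axialvector-diquark currents have exactly the same threshold amplitude up to a sign. Charge conjugation forbids a one-gluon correction to it, so decay constants and quark masses fix it up to $O(\alpha_s^2)$. Positivity of the spectral density requires a certain ratio $R$ of hadronic to QCD moments to be at most 1. The $\eta_c\pi$ ($\eta_cK$) channel alone gives $R=2.5$ ($1.5$) for the vector-diquark state predicted at 4.64 (4.67) GeV, and $R=2.5$ for the axialvector-diquark state predicted at 3.95 GeV. At their published parameters these sum rules therefore have no solution, whatever poles are added. The pseudoscalar-diquark sum rules keep a solution, but the masses rise from 5.43 (5.45) GeV to 5.59 (5.56) GeV once the pseudoscalar meson pairs are included.
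\end{abstract}

\section{Introduction}

Charged structures such as the $Z_c(3900)$, $Z_c(4020)$ and $Z_c(4430)$ need at least four valence quarks if they are resonances \cite{PDG}. No scalar partner is established, although there is evidence for a $Z_c(4100)$ in the $\eta_c\pi$ mass spectrum \cite{LHCb}. Many predictions for such partners come from the QCD sum rules \cite{SVZ}.

Di, Wang, Zhang and Yu \cite{Di} studied the $C\otimes C$ and $C\gamma_\mu\gamma_5\otimes\gamma_5\gamma^\mu C$ currents with the operator product expansion (OPE) up to dimension 10. They obtained masses of $5.43-5.45$ GeV and $4.64-4.67$ GeV, respectively. The later survey of Ref.~\cite{Wang20} gave compatible values and also updated the $C\gamma_\mu\otimes\gamma^\mu C$ result of Ref.~\cite{Wang13}. Radiative corrections have been computed for the axialvector channel \cite{Wu}. In all these works the hadron side is a single pole below the continuum threshold.

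Whether two-hadron states may be left out is disputed. Kondo, Morimatsu and Nishikawa \cite{Kondo} and Lucha, Melikhov and Sazdjian \cite{LMS} argued that they must be removed. Lee, Kim and Kwon \cite{Lee} estimated the $KN$ term of a pentaquark sum rule with the soft-kaon theorem and found about 10\%. The closest work to ours is that of Wang \cite{Wang2p}, who added factorized meson pairs to the $Z_c(3900)$ sum rule. He found that the pole solution survives, and expected the same for other diquark-antidiquark currents. Positivity has been used to test sum rules in other channels \cite{Steele,Kang}.

In this article, we use these tools to show that this expectation fails for the scalar currents. We derive an exact chiral relation between the $\eta_c\pi$ amplitudes, and show that the dominant amplitude of the vector-diquark current is protected at $O(\alpha_s)$. We then test the published sum rules with an inequality that does not depend on the rest of the spectrum. None of the four central (mass, residue) pairs of Ref.~\cite{Di} passes the test.

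The amplitudes and the modified sum rules are derived in section 2. Section 3 contains the numerical results and their limitations, and section 4 the conclusion.

\section{QCD sum rules with the two-meson contributions}

We consider the correlation functions
\begin{eqnarray}
\Pi_X(p)&=&i\int d^4x\,e^{ip\cdot x}\langle0|T\{J_X(x)J_X^\dagger(0)\}|0\rangle\ ,\nonumber\\
J_X&=&\varepsilon^{ijk}\varepsilon^{imn}\,u_j^TC\Gamma c_k\ \bar q_m\Gamma'C\bar c_n^T\ ,\qquad q=d,s\ ,
\end{eqnarray}
where
\begin{equation}
(\Gamma,\Gamma')=(1,1),\ \ (\gamma_5,\gamma_5),\ \ (\gamma_\mu\gamma_5,\gamma_5\gamma^\mu),\ \ (\gamma_\mu,\gamma^\mu)
\end{equation}
for $X=P,S,V,A$, respectively. The states $Z_1$, $Z_3$ of Ref.~\cite{Di} belong to $J_P$ with $q=d,s$, and $Z_2$, $Z_4$ belong to $J_V$. As there, charm annihilation is neglected.

The Fierz rearrangement given in the appendix yields
\begin{eqnarray}\label{fierz}
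J_P&=&-\tfrac14\left({\cal S}-{\cal P}-{\cal V}-{\cal A}-\tfrac12{\cal T}\right),\qquad
J_V\ =\ -{\cal S}-{\cal P}+\tfrac12{\cal V}-\tfrac12{\cal A}\ ,\nonumber\\
J_S&=&-\tfrac14\left({\cal S}-{\cal P}+{\cal V}+{\cal A}-\tfrac12{\cal T}\right),\qquad
J_A\ =\ {\cal S}+{\cal P}+\tfrac12{\cal V}-\tfrac12{\cal A}\ .
\end{eqnarray}
Here ${\cal S},{\cal P},{\cal V},{\cal A},{\cal T}$ denote the operator
\begin{equation}\label{color}
\tfrac23\,(\bar c\Lambda c)(\bar q\Lambda u)-2\,(\bar c\Lambda t^ac)(\bar q\Lambda t^au)
\end{equation}
for $\Lambda=1,\ i\gamma_5,\ \gamma_\mu,\ \gamma_\mu\gamma_5,\ \sigma_{\mu\nu}$, with the Lorentz indexes contracted. For $\phi=\pi^+$ or $K^+$ we define
\begin{equation}
F_X(s)=\langle0|J_X(0)|\eta_c(k_1)\phi(k_2)\rangle\ ,\qquad s=(k_1+k_2)^2\ ,\qquad w=k_1\cdot k_2\ .
\end{equation}

We first take the chiral limit, in which the threshold is the point $k_2=0$. The soft-meson theorem expresses $\langle0|O|\eta_c\phi\rangle$ at this point through $\langle0|[Q_5,O]|\eta_c\rangle/f_\phi$, where $Q_5$ is the axial charge. There is no pole term, because no flavor-octet state is degenerate with the $\eta_c$.

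The light bilinears in ${\cal V}$ and ${\cal A}$ belong to the chiral representation $(8,1)\oplus(1,8)$; see Ref.~\cite{Chen} for such classifications. Their commutators with $Q_5$ are flavor octets, which cannot connect the singlet $\eta_c$ to the vacuum. So the amplitudes of ${\cal V}$ and ${\cal A}$ vanish at threshold. By Eq.~\eqref{fierz}, $J_P-J_S=\frac12({\cal V}+{\cal A})$ and $J_V+J_A={\cal V}-{\cal A}$. Hence
\begin{equation}\label{soft}
F_P=F_S\ ,\qquad F_V=-F_A\qquad\mbox{at }s=m_{\eta_c}^2\ .
\end{equation}
These relations are exact in the chiral limit. The currents $J_P$ and $J_V$ have been assigned ground states far heavier than those of $J_S$ and $J_A$, yet they couple equally strongly to the bottom of the spectrum.

We now compute the amplitudes for physical masses. The amplitude of an operator $O$ of the form \eqref{color} follows from the residue of
\begin{equation}
\langle0|T\{O(0)\ \bar ci\gamma_5c(x)\ \bar ui\gamma_5q(y)\}|0\rangle
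\end{equation}
at the $\eta_c$ and $\phi$ poles. Every diagram has a charm loop and a light-quark loop which meet at the origin. Let $n$ be the least number of gluon lines that must be cut to separate the loops away from that point. A gluon that connects the two loops through a condensate counts as a line. Interactions within either side are kept to all orders.

For $n=0$, only the singlet term of Eq.~\eqref{color} contributes. It gives a product of two exact two-point functions, so the amplitude is a product of the matrix elements
\begin{equation}
\langle0|\bar q\gamma_\mu\gamma_5u|\phi\rangle=if_\phi k_{2\mu}\ ,\qquad
\langle0|\bar qi\gamma_5u|\phi\rangle=f_\phi\mu_\phi\ ,\qquad \mu_\phi=\frac{m_\phi^2}{m_u+m_q}\ ,
\end{equation}
and their analogues for the $\eta_c$, as in Ref.~\cite{Wang2p}. The only nonzero amplitudes are
\begin{equation}\label{fact}
\langle{\cal P}\rangle=\tfrac23f_{\eta_c}f_\phi\,\kappa\ ,\qquad
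\langle{\cal A}\rangle=-\tfrac23f_{\eta_c}f_\phi\,w\ ,\qquad
\kappa=\frac{m_{\eta_c}^2}{2m_c}\,\mu_\phi\ .
\end{equation}

For $n=1$, color conservation leaves only the octet term. The charm side of the diagram is
\begin{equation}\label{blob}
\langle\,\bar c\Lambda t^ac(0)\ \bar ci\gamma_5c(x)\ G^b_\mu(z)\,\rangle\ \propto\ \delta^{ab}\ .
\end{equation}
Write $(t^a)^T=\sigma_at^a$ and $C\Lambda^TC^{-1}=\eta_\Lambda\Lambda$, with $\sigma_a,\eta_\Lambda=\pm1$. Charge conjugation multiplies the three operators in Eq.~\eqref{blob} by $\eta_\Lambda\sigma_a$, $+1$ and $-\sigma_b$. The function therefore equals $-\eta_\Lambda$ times itself, and it vanishes for $\Lambda=1,\ i\gamma_5,\ \gamma_\mu\gamma_5$. This is Furry's theorem, and it holds for any gluon momentum. Thus ${\cal S}$, ${\cal P}$ and ${\cal A}$ receive no $n=1$ correction at any $s$, from either a hard or a soft gluon.

Diagrams with $n\geq2$ are of order $\alpha_s^2$, apart from two kinds of condensate terms. In the first, two gluons from the charm loop enter $\langle\bar qGGq\rangle$. Vacuum saturation, which Ref.~\cite{Di} assumes, contracts them with each other and makes this an $n=0$ term. In the second, both light-quark lines end in condensates, so no momentum flows in the $\phi$ channel and the term does not contribute. The $n\geq2$ terms thus lie beyond the order kept on the QCD side in Refs.~\cite{Di,Wang20}, and we neglect them. This is our one approximation to the amplitudes of $J_V$ and $J_A$.

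These two currents contain no ${\cal T}$, so their only $n=1$ term is that of ${\cal V}$. Writing it as $\langle{\cal V}\rangle=\frac23f_{\eta_c}f_\phi\,w\,\delta(s)$, we obtain
\begin{eqnarray}\label{FV}
F_V&=&-\tfrac23f_{\eta_c}f_\phi\left[\kappa-\tfrac12(1+\delta)\,w\right],\nonumber\\
F_A&=&+\tfrac23f_{\eta_c}f_\phi\left[\kappa+\tfrac12(1+\delta)\,w\right].
\end{eqnarray}
The large term $\kappa$ is protected. The function $\delta$ is a one-gluon correction to the small term, and $w\delta$ vanishes at threshold in the chiral limit. We set $\delta=0$ for the central values and allow $|\delta(s)|\leq1$ afterwards. The other two currents contain ${\cal T}$, and for them we use the leading order,
\begin{equation}\label{FP}
F_P=\tfrac16f_{\eta_c}f_\phi(\kappa-w)\ ,\qquad F_S=\tfrac16f_{\eta_c}f_\phi(\kappa+w)\ .
\end{equation}
Eqs.~\eqref{FV} and \eqref{FP} satisfy Eq.~\eqref{soft}.

Each matrix $C\Gamma$ is symmetric or antisymmetric, so exchanging $u$ and $c$ in the diquark changes at most the sign of the current. At leading order the $\bar D^0D^+$ ($\bar D^0D_s^+$) amplitudes therefore have the same form, with
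\begin{equation}
f_{\eta_c}f_\phi\to f_Df_{D_{(s)}}\ ,\qquad
\kappa\to\kappa_D=\frac{m_D^2\,m_{D_{(s)}}^2}{(m_c+m_u)(m_c+m_q)}\ .
\end{equation}
We label the two channels $h=\eta,D$. A channel with masses $m_1,m_2$ contributes
\begin{equation}\label{rho}
\rho_h(s)=\frac{\beta(s)}{16\pi^2}|F_X(s)|^2\ ,\qquad
\beta(s)=\frac{\sqrt{[s-(m_1+m_2)^2][s-(m_1-m_2)^2]}}{s}\ .
\end{equation}
The hadronic spectral density $\rho={\rm Im}\,\Pi_X/\pi$ is a sum of squares over orthogonal states, so
\begin{equation}\label{pos}
\rho=\rho_\eta+\rho_D+\rho_{\rm rest}\ ,\qquad \rho_{\rm rest}\geq0\ .
\end{equation}

On the QCD side we define, with $\tau=1/T^2$,
\begin{equation}
L=\int_{4m_c^2}^{s_0}ds\,\rho_{\rm QCD}(s)\,e^{-s\tau}\ ,\qquad K=\left(s_0+\frac{\partial}{\partial\tau}\right)L\ .
\end{equation}
The published mass $M_0$ and residue $\lambda_0$ are defined in terms of these two quantities. We can therefore recover the full dimension-10 result from them,
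\begin{equation}\label{LK}
L=\lambda_0^2\,e^{-M_0^2/T^2}\ ,\qquad K=(s_0-M_0^2)\,L\ .
\end{equation}
Quark-hadron duality, in the form used to extract $M_0$, states that
\begin{equation}\label{dual}
\int^{s_0}ds\,\rho(s)\,e^{-s/T^2}=L\ ,\qquad\int^{s_0}ds\,(s_0-s)\,\rho(s)\,e^{-s/T^2}=K\ .
\end{equation}
Let $L_h$ and $K_h$ be the same integrals with $\rho_h$ in place of $\rho$, and put $R_h=K_h/K$. The weight in the second integral is non-negative, so Eq.~\eqref{pos} gives the necessary condition
\begin{equation}\label{test}
R_\eta\ \leq\ R\equiv R_\eta+R_D\ \leq\ 1\ .
\end{equation}
It does not depend on how many resonances $\rho_{\rm rest}$ contains, or on their masses and widths.

If Eq.~\eqref{test} holds, a narrow state of mass $M<\sqrt{s_0}$ and residue $\lambda$ obeys
\begin{equation}\label{limit}
\lambda^2\leq\frac{(1-R)\,K}{s_0-M^2}\,e^{M^2/T^2}\ .
\end{equation}
If that state is all of $\rho_{\rm rest}$ below $s_0$, then
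\begin{equation}\label{new}
M^2=s_0-\frac{K-K_\eta-K_D}{L-L_\eta-L_D}\ ,\qquad\lambda^2=(L-L_\eta-L_D)\,e^{M^2/T^2}\ .
\end{equation}

\section{Numerical results and discussions}

We take the masses $m_{\eta_c}=2.984$, $m_\pi=0.140$, $m_K=0.494$, $m_D=1.867$ and $m_{D_s}=1.968$ GeV \cite{PDG}. The decay constants are $f_{\eta_c}=0.398$, $f_\pi=0.130$, $f_K=0.156$, $f_D=0.212$ and $f_{D_s}=0.250$ GeV \cite{lattice}. At $\mu=2$ GeV, the masses $m_u+m_d=6.9$ MeV and $m_u+m_s=96$ MeV \cite{PDG} give $\mu_\pi=2.6$ GeV and $\mu_K=2.5$ GeV. Here we have used the neutral pion mass and rounded down.

The matrix elements must be taken at the same energy scale as the OPE. We use the running of Ref.~\cite{Di}: $m_c(m_c)=1.275$ GeV, $m_c\propto\alpha_s^{12/25}$, light masses $\propto\alpha_s^{4/9}$, and the three-loop coupling. For the coupling we choose $n_f=4$ and $\Lambda=296$ MeV, which gives $\alpha_s=0.388$, $0.352$, $0.303$, $0.258$ and $0.230$ at $\mu=1.275$, $1.5$, $2$, $2.9$ and $4$ GeV.

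Table 1 lists the published results at the centers of their Borel windows, and Table 2 gives the two-meson terms. The integrals are one-dimensional and were evaluated by hand as described in the appendix.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
 & current & Ref. & $\mu$ & $T^2$ & $\sqrt{s_0}$ & $M_0$ & $\lambda_0$ & $10^5L$ & $10^4K$\\ \hline
$Z_1$ & $J_P$, $d$ & \cite{Di} & 4.00 & 5.2 & 5.90 & 5.43 & 0.188 & 12.18 & 6.49\\
$Z_2$ & $J_V$, $d$ & \cite{Di} & 2.90 & 3.8 & 5.20 & 4.64 & 0.131 & 5.94 & 3.27\\
$Z_3$ & $J_P$, $s$ & \cite{Di} & 4.05 & 5.3 & 5.95 & 5.45 & 0.192 & 13.57 & 7.74\\
$Z_4$ & $J_V$, $s$ & \cite{Di} & 2.95 & 3.9 & 5.25 & 4.67 & 0.139 & 7.20 & 4.14\\ \hline
$Z_P$ & $J_P$, $d$ & \cite{Wang20} & 4.10 & 5.6 & 6.10 & 5.49 & 0.210 & 20.28 & 14.34\\
$Z_V$ & $J_V$, $d$ & \cite{Wang20} & 2.90 & 3.9 & 5.22 & 4.65 & 0.135 & 7.13 & 4.01\\
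$Z_A$ & $J_A$, $d$ & \cite{Wang20} & 1.50 & 3.0 & 4.52 & 3.95 & 0.0449 & 1.11 & 0.536\\
\hline\hline
\end{tabular}
\end{center}
\caption{Published parameters and the QCD moments of Eq.~\eqref{LK}, in powers of GeV.}
\end{table}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
 & $m_c(\mu)$ & $\kappa$ & $\kappa_D$ & $10^5L_\eta$ & $10^4K_\eta$ & $10^5L_D$ & $10^4K_D$ & $R_\eta$ & $R$\\ \hline
$Z_1$ & 0.991 & 13.21 & 12.3 & 1.13 & 2.27 & 0.20 & 0.35 & 0.35 & 0.40\\
$Z_2$ & 1.049 & 11.85 & 11.0 & 6.62 & 8.33 & 1.37 & 1.26 & {\bf 2.5} & {\bf 2.9}\\
$Z_3$ & 0.989 & 12.76 & 12.7 & 0.92 & 1.73 & 0.27 & 0.46 & 0.22 & 0.28\\
$Z_4$ & 1.045 & 11.47 & 11.4 & 5.53 & 6.13 & 1.86 & 1.65 & {\bf 1.5} & {\bf 1.9}\\ \hline
$Z_P$ & 0.987 & 13.32 & 12.4 & 1.41 & 3.15 & 0.27 & 0.51 & 0.22 & 0.26\\
$Z_V$ & 1.049 & 11.85 & 11.0 & 7.30 & 9.28 & 1.55 & 1.44 & {\bf 2.3} & {\bf 2.7}\\
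$Z_A$ & 1.216 & 8.91 & 8.2 & 2.13 & 1.36 & 0.53 & 0.19 & {\bf 2.5} & {\bf 2.9}\\
\hline\hline
\end{tabular}
\end{center}
\caption{The two-meson terms, in powers of GeV. Bold entries violate Eq.~\eqref{test}.}
\end{table}

Every sum rule for $J_V$ and $J_A$ in Table 2 violates Eq.~\eqref{test}, and the protected $\eta_c\phi$ channel is enough to show it. For $Z_2$, the term $L_\eta$ is already larger than the whole contribution attributed to the pole. The earlier $J_A$ analysis \cite{Wang13} has $\mu=1.4$ GeV, $T^2=2.2\,{\rm GeV}^2$, $s_0=18.5\,{\rm GeV}^2$, $M_0=3.85$ GeV and $\lambda_0=0.0315\,{\rm GeV}^5$, and gives $R_\eta=4.7$.

We test the stability of the violation in five ways.

\begin{enumerate}
\item {\it The one-gluon correction.} For any complex $\delta(s)$ with $|\delta|\leq1$, Eq.~\eqref{FV} gives $|F_V|\geq\frac23f_{\eta_c}f_\phi(\kappa-w)$ and $|F_A|\geq\frac23f_{\eta_c}f_\phi\kappa$. For $J_V$ we have $w<\kappa$ on the whole range. It follows that $R_\eta>2.0$, $1.0$, $1.8$ and $2.0$ for $Z_2$, $Z_4$, $Z_V$ and $Z_A$.

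\item {\it The energy range.} For $Z_2$, the region below the $D\bar D$ threshold alone contributes $5.3\times10^{-4}\,{\rm GeV}^{12}$ to $K_\eta$, which is $1.6\,K$. This region lies at least 0.9 GeV below the predicted mass, and the $\eta_c\pi$ scattering length from quenched lattice QCD is only about 0.01 fm \cite{Yokokawa}. The violation thus does not rely on Eq.~\eqref{FV} near the supposed resonance.

\item {\it The light-quark masses.} The older value $m_{u,d}(1\,{\rm GeV})=6$ MeV quoted in Ref.~\cite{Di} lowers $\kappa$ to $9.0\,{\rm GeV}^2$ for $Z_2$. We still find $R_\eta=1.4$.

\item {\it The published errors.} For $Z_2$ we move each parameter independently to the end of its range that lowers $R_\eta$: $\lambda_0=0.153\,{\rm GeV}^5$, $M_0=4.55$ GeV, $\sqrt{s_0}=5.30$ GeV and $T^2=4.0\,{\rm GeV}^2$. Then $10^4K=9.8$ and $10^4K_\eta=10.8$, so the violation persists. For $Z_4$ the margin is smaller, and the corresponding extreme corner is not excluded.

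\item {\it A higher threshold.} Fix $T^2$ and $\mu$, and raise $s_0$ by $\Delta>0$. Duality requires $\rho_{\rm QCD}\geq0$ above $s_0$, and the Borel integral up to infinity is $L/{\rm PC}$, where PC is the published pole contribution. Hence
\begin{equation}
K(s_0+\Delta)\leq K+\Delta\,L/{\rm PC}\ ,\qquad K_h(s_0+\Delta)\geq K_h+\Delta\,L_h\ .
\end{equation}
With ${\rm PC}\geq42\%$ ($43\%$) \cite{Di}, the $\eta_c\phi$ channel excludes all larger thresholds up to $\sqrt{s_0}=5.8$ ($5.4$) GeV for $Z_2$ ($Z_4$). Adding the open-charm channel extends this to $6.1$ ($5.6$) GeV.
\end{enumerate}

For $J_P$ the amplitude is about four times smaller, and Eq.~\eqref{test} holds. The published values are nevertheless not allowed. At the published masses and central parameters, Eq.~\eqref{limit} gives
\begin{equation}
\lambda_{Z_1}\leq0.145\,{\rm GeV}^5\ ,\qquad\lambda_{Z_3}\leq0.163\,{\rm GeV}^5\ ,
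\end{equation}
against the published $0.188$ and $0.192\,{\rm GeV}^5$. If instead we solve Eq.~\eqref{new} with the parameters of Table 1, we obtain
\begin{eqnarray}\label{masses}
M_{Z_1}=5.59\,{\rm GeV}\ ,&&\lambda_{Z_1}=0.210\,{\rm GeV}^5\ ,\nonumber\\
M_{Z_3}=5.56\,{\rm GeV}\ ,&&\lambda_{Z_3}=0.206\,{\rm GeV}^5\ ,\nonumber\\
M_{Z_P}=5.61\,{\rm GeV}\ ,&&\lambda_{Z_P}=0.227\,{\rm GeV}^5\ .
\end{eqnarray}
These are leading-order values, and they inherit the published mass errors of about 0.1 GeV. The shifts are $0.11-0.16$ GeV. They are large enough to reverse the predicted ordering of $Z_1$ and $Z_3$, so that splitting is not resolved. Only the last line keeps $\sqrt{s_0}-M$ within the usual range of $0.4-0.6$ GeV. Any further channel whose Borel-weighted mean $s$ lies below $M^2$ raises the masses again.

The size of the effect has a simple origin. In the chiral limit, $f_\pi^2\mu_\pi=-2\langle\bar qq\rangle$, and near threshold
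\begin{equation}
\rho_\eta(s)=\frac{f_{\eta_c}^2m_{\eta_c}^4}{12f_\pi^2m_c^4}\ \beta(s)\ \frac{m_c^2\langle\bar qq\rangle^2}{3\pi^2}
\end{equation}
for $J_V$ and $J_A$. The last factor is the coefficient of the dimension-6 term in the $J_V$ spectral density of Ref.~\cite{Di}. The first factor is about 50 at $\mu=2.9$ GeV. The continuum is thus far larger than the OPE term with the same power of the condensate.

The truncated OPE is known to miss such an enhancement in the light pseudoscalar correlator, where it is attributed to direct instantons \cite{NSVZ}. By Eq.~\eqref{fierz}, that correlator is part of $\Pi_V$ and $\Pi_A$. This suggests, although we do not prove it, that the violation comes from terms missing on the QCD side. The combinations $J_P-J_S$ and $J_V+J_A$ contain neither ${\cal S}$ nor ${\cal P}$. They decouple from the $\eta_c\pi$ threshold exactly in the chiral limit, and are natural starting points for a new analysis.

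Our results concern the sum rules and do not prove that no resonance exists at these masses. To restore Eq.~\eqref{test} for $Z_2$, the neglected two-gluon terms would have to reduce $|F_V|$ by at least 37\%, or corrections to the OPE would have to multiply $K$ by at least 2.5. We have not bounded either effect. Both lie outside the approximation in which the masses were predicted, and either change would only bring $R_\eta$ down to 1, leaving no room for a pole.

\section{Conclusion}

In this article, we have included the lowest two-meson states in the QCD sum rules for the scalar hidden-charm tetraquark currents. Chiral symmetry relates their threshold amplitudes exactly. For the vector-diquark and axialvector-diquark currents, charge conjugation protects the dominant amplitude up to $O(\alpha_s^2)$.

At the published parameters, the $\eta_c\pi$ ($\eta_cK$) continuum exceeds what positivity allows by a factor of $2.5$ ($1.5$) for the vector-diquark current. For the axialvector-diquark current the factor is $2.5$. The masses $4.64$, $4.67$ and $3.95$ GeV therefore do not follow from these sum rules, and for the $4.64$ GeV state this holds over the whole published error range. The $C\otimes C$ sum rules remain solvable, with masses near $5.6$ GeV instead of $5.4-5.5$ GeV. The test \eqref{test} needs only the published $M_0$, $\lambda_0$, $s_0$, $T^2$ and $\mu$ on the QCD side, so it can be applied to other multiquark sum rules.

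\section*{Appendix}

For the Fierz rearrangement, put $U_{\alpha\beta}=u_{j\alpha}\bar q_{m\beta}$, $H_{\alpha\beta}=c_{k\alpha}\bar c_{n\beta}$ and $Y^c=CY^TC^{-1}$. Reordering the fields and using $C^T=C^{-1}=-C$, we get
\begin{equation}
J_X=-\varepsilon^{ijk}\varepsilon^{imn}\,{\rm Tr}\left[U^c\,\Gamma\,H\,\Gamma'^c\right],\qquad
\varepsilon^{ijk}\varepsilon^{imn}=\tfrac23\delta_{mj}\delta_{nk}-2\,t^a_{mj}t^a_{nk}\ .
\end{equation}
We expand $U=-\frac14\sum_B\Gamma_B\,\bar q_m\Gamma^Bu_j$, and likewise $H$, in the dual bases
\begin{equation}
\Gamma_B=(1,\gamma_5,\gamma_\mu,\gamma_\mu\gamma_5,\sigma_{\mu\nu})\ ,\qquad
\Gamma^B=(1,\gamma_5,\gamma^\mu,-\gamma^\mu\gamma_5,\tfrac12\sigma^{\mu\nu})\ .
\end{equation}
Then $\Gamma_B^c=\eta_B\Gamma_B$ with $\eta_B=(1,1,-1,1,-1)$. Also $\Gamma\,\Gamma_B\,\Gamma'^c=c_B\Gamma_B$, where
\begin{eqnarray}
J_P:\ c_B=(1,1,1,1,1)\ ,\qquad&&J_V:\ c_B=(4,-4,2,-2,0)\ ,\nonumber\\
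J_S:\ c_B=(1,1,-1,-1,1)\ ,&&J_A:\ c_B=(-4,4,2,-2,0)\ .
\end{eqnarray}
The trace gives $J_X=-\frac14\sum_B\eta_Bc_BO_B$ with $O_B=({\cal S},-{\cal P},{\cal V},-{\cal A},\frac12{\cal T})$, which is Eq.~\eqref{fierz}.

For the integrals, write $|F_X|=4\pi N|\kappa+aw|$ with $w=(s-m_1^2-m_2^2)/2$. Let $w_0=w(s_0)$, $s_t=(m_1+m_2)^2$ and
\begin{equation}
I_r=\int_{s_t}^{s_0}ds\,\beta(s)\,w^r\,e^{-s/T^2}\ .
\end{equation}
Then
\begin{eqnarray}
L_h&=&N^2\left(\kappa^2I_0+2a\kappa I_1+a^2I_2\right),\nonumber\\
K_h&=&2w_0L_h-2N^2\left(\kappa^2I_1+2a\kappa I_2+a^2I_3\right).
\end{eqnarray}
The substitution $s=s_t+(s_0-s_t)y^2$ makes the integrands smooth, and we apply the six-point Gauss rule on $0\leq y\leq1$. For the $\eta_c\phi$ channel the results, in powers of GeV, are
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
 & $a$ & $10^6N^2$ & $w_0$ & $I_0$ & $I_1$ & $I_2$ & $I_3$\\ \hline
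$Z_1$ & $-1$ & 0.471 & 12.94 & 0.2644 & 1.074 & 6.168 & 44.42\\
$Z_2$ & $-1/2$ & 7.534 & 9.058 & 0.08207 & 0.2539 & 1.076 & 5.612\\
$Z_3$ & $-1$ & 0.678 & 13.13 & 0.2000 & 0.9860 & 6.137 & 45.93\\
$Z_4$ & $-1/2$ & 10.85 & 9.207 & 0.05615 & 0.2232 & 1.063 & 5.876\\
$Z_P$ & $-1$ & 0.471 & 14.14 & 0.3380 & 1.465 & 9.059 & 70.54\\
$Z_V$ & $-1/2$ & 7.534 & 9.162 & 0.09105 & 0.2869 & 1.237 & 6.563\\
$Z_A$ & $+1/2$ & 7.534 & 5.753 & 0.02757 & 0.06573 & 0.2022 & 0.7355\\ \hline
\end{tabular}
\end{center}
For $Z_2$, the individual nodes give
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$y$ & 0.0338 & 0.1694 & 0.3807 & 0.6193 & 0.8306 & 0.9662\\
Gauss weight & 0.0857 & 0.1804 & 0.2340 & 0.2340 & 0.1804 & 0.0857\\
$s$ & 9.779 & 10.255 & 12.263 & 16.387 & 21.681 & 25.893\\
$\beta$ & 0.0187 & 0.1011 & 0.2637 & 0.4526 & 0.5872 & 0.6546\\
term of $10^4K_\eta$ & 0.025 & 1.205 & 4.350 & 2.430 & 0.306 & 0.010\\ \hline
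\end{tabular}
\end{center}
The last row sums to $8.33$, the entry in Table 2.

\end{document}
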